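# On the hardness of minimal double-base digit expansions and unit equations with many terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krenn, Thuswaldner and Ziegler asked how a signed $p$-$q$-double-base expansion of minimal weight can be computed. We show that for every fixed $p\ge2$, with $q$ part of the input, the minimal weight is NP-hard to approximate even within a fixed power of the input length. The proof rests on an effective bound for specialized unit equations that is quadratic in the number of terms.

## 1. Introduction

In 1959 Birch [4] proved that for coprime $p,q\ge2$ every large integer is a sum of distinct numbers $p^iq^j$. Consequently every integer has a *signed $p$-$q$-double-base expansion*
$$n=\sum_{i,j\ge0}d_{ij}p^iq^j,\qquad d_{ij}\in\{-1,0,1\}.\tag{1}$$
Since the work of Dimitrov, Jullien and Miller [7], double-base expansions have been used for fast exponentiation, where each non-zero digit costs a group operation. For fixed bases, greedy algorithms give $O(\log n/\log\log n)$ non-zero digits, but not the minimum. See [2, 7, 10] for these algorithms and [6, 10] for lower bounds. Krenn, Thuswaldner and Ziegler [11] obtained expansions from a generalization of Belcher's criterion, and closed their paper by asking how to compute one of minimal weight.

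**Definition.** The *weight* of (1) is its number of non-zero digits, and $w_{p,q}(n)$ is the least weight of an expansion of $n$. An algorithm *approximates* a quantity $w$ *within a factor* $\gamma$ if it returns a number in $[w,\gamma w]$. We write $N$ for the binary length of the input.

Our main result reads as follows.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for every fixed integer $p\ge2$. Given $n\geq1$ and $q\ge2$ coprime to $p$, it is NP-hard to approximate $w_{p,q}(n)$ within a factor $N^c$.*

For $p=2$ the binary expansion achieves the factor $N$, so the theorem is best possible up to the value of $c$. Hardness is known for addition chains with several targets [8]. For double-base expansions we know of no earlier hardness proof, even for the exact minimum. The theorem makes no assertion about a single pair such as $(2,3)$.

The number-theoretic obstacle is that the exponents in (1) are unbounded. A short expansion might come from cancellation between huge terms, that is, from a solution of a unit equation in many unknowns. The general finiteness theorems for such equations are ineffective. We remove this obstacle with the next result, where $\|P\|$ is the sum of the absolute values of the coefficients of $P$.

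**Theorem 2.** *There is an effective absolute constant $C_0$ with the following property. Let $P,Q\in\mathbb Z[X]$ be non-constant, coprime over $\mathbb Q$, and of degree at most $d$. Put $L=\log(2\|P\|\|Q\|)$. Let $k\ge2$, and let $t$ be a positive integer with $\log t\ge C_0k^2dL$. Suppose that*
$$\sum_{i=1}^kc_iP(t)^{a_i}Q(t)^{b_i}=0,\qquad a_i,b_i,c_i\in\mathbb Z,$$
*and that no non-empty proper subsum vanishes. Then, with $C=\sum|c_i|$, all the numbers $|a_i-a_j|\deg P$ and $|b_i-b_j|\deg Q$ are at most*
$$24k^2d+8k\,\frac{\log C}{\log t}.$$

The closest earlier result is the bounded height theorem of Amoroso, Masser and Zannier [1], which extends work of Beukers [3]. It is effective and covers algebraic points on arbitrary curves, but leaves the dependence on $k$ unspecified. We use the same basic tools (Siegel's lemma, divided derivatives and a Wronskian). A different auxiliary polynomial avoids their descent and gives the polynomial dependence that a reduction requires. The term $k^2d$ has the same order as the Brownawell–Masser bound [5] for polynomial identities.

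Two further ideas are borrowed for $p=2,3$. The first is to encode a witness by graphs of polynomials, constrain their power sums, and decode with Hankel matrices and valuations. It comes from recent hardness proofs for lattice problems, which to our knowledge originate in OpenAI's reduction for the closest vector problem; see Hair and Sahai [9]. The second is the use of the numbers $(p^H-1)/\ell$, familiar from arithmetic codes [12].

Sections 2 and 3 contain the proofs of Theorems 2 and 1. In Section 4 we obtain the factor $N^{1/2-\varepsilon}$ when both bases vary. Section 5 treats unsigned expansions.

## 2. Proof of Theorem 2

*Plan of Proof.* We construct a non-zero polynomial $G$ that cannot vanish to high order at $t$. Its first non-vanishing derivative at $t$ is small, yet almost divisible by large powers of $P(t)$ and $Q(t)$. Comparing the two facts bounds the exponents.

Normalize so that $\min a_i=\min b_i=0$, and put $a=\max a_i$ and $b=\max b_i$. By symmetry assume $\Delta:=a\deg P\ge b\deg Q$. We may suppose $\Delta\ge4k$, so that $\theta:=\lfloor\Delta/(2k)\rfloor\ge\Delta/(4k)$. Set
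$$f_i=P^{a_i}Q^{b_i},\qquad h_i=P^{a-a_i}Q^{b-b_i},\qquad y_i=c_if_i(t).$$
We write $F^{[m]}=F^{(m)}/m!$ and note that $\|F^{[m]}\|\le2^{\deg F}\|F\|$. Implied constants in this section are absolute.

**(A)** *There are $\rho,u_i,g_i\in\mathbb Z[X]$ with $\rho\ne0$, $\deg\rho<\Delta$ and*
$$Q^b\rho=u_ih_i+g_i,\qquad \deg g_i<\deg h_i-\theta,\qquad\|g_i\|\le e^{O(\Delta L)}.$$

*Proof of (A).* Let $\lambda$ be the leading coefficient of $PQ$, and expand $X^{\deg h_i}/h_i=\sum_{s\ge0}\eta_sX^{-s}$. Then $\lambda^{\Delta+s}\eta_s\in\mathbb Z$. For $|X|\ge e^L$ we have $|P(X)|\ge|X|^{\deg P}/2$, and likewise for $Q$. Cauchy's estimate therefore gives $|\eta_s|\le4^\Delta e^{sL}$.

For $0\le j<\Delta$, the division of $\lambda^{3\Delta}Q^bX^j$ by $h_i$ involves only $s<2\Delta$. Its quotient and remainder are thus integral and of norm $e^{O(\Delta L)}$. Put $\rho=\lambda^{3\Delta}\sum_{j<\Delta}r_jX^j$. The degree conditions are at most $k\theta\le\Delta/2$ homogeneous linear equations in the $\Delta$ unknowns $r_j$. Siegel's lemma provides a non-zero integer solution of size $e^{O(\Delta L)}$. ∎

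**(B)** *The polynomial $G=\sum y_ig_i$ is not zero.*

*Proof of (B).* Let $P^e$ be the largest power of $P$ dividing $\rho$ in $\mathbb Q[X]$. Then $e<a$, so $I=\{i:a_i<a-e\}$ is a non-empty proper set of indices. For $i\notin I$ we have $h_i\mid Q^b\rho$, hence $g_i=0$. For $i\in I$ we have $P^{e+1}\mid h_i$. Therefore
$$G\equiv\Big(\sum_{i\in I}y_i\Big)Q^b\rho\not\equiv0\pmod{P^{e+1}}.\qquad∎$$

**(C)** *The order $m$ of $G$ at $t$ satisfies $m\log t\le k\log t+O(k\Delta L)$.*

*Proof of (C).* Choose among the $g_i$ a basis of their $\mathbb Q$-span, and let $W$ be its Wronskian, formed with divided derivatives. Then $W\in\mathbb Z[X]$ is non-zero and $\|W\|\le k!\,e^{O(k\Delta L)}=e^{O(k\Delta L)}$.

Exchanging a suitable basis element for $G$ multiplies $W$ by a non-zero constant. So if $m>k$, then $(X-t)^{m-k}$ divides $W$. In that case $t^{m-k}$ divides the lowest non-zero coefficient of $W$. ∎

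We now finish the proof. Since $\sum y_i=0$, we have $G=-\sum y_iu_ih_i$. By Leibniz' rule, $h_i$ divides $(PQ)^m(u_ih_i)^{[m]}$ in $\mathbb Z[X]$. As $y_ih_i(t)=c_iP(t)^aQ(t)^b$, the non-zero integer $(P(t)Q(t))^mG^{[m]}(t)$ is divisible by $P(t)^aQ(t)^b$. On the other hand,
$$|P(t)^aQ(t)^b|\ge4^{-\Delta}t^{\Delta+b\deg Q},\qquad |P(t)Q(t)|\le t^{3d},$$
and (A) gives
$$|G^{[m]}(t)|\le Ce^{O(\Delta L)}t^{\Delta+b\deg Q-\theta}.$$
Together with (C), this yields
$$\frac{\Delta}{4k}\log t\le\theta\log t\le3dk\log t+\log C+O(dk\Delta L).$$
For large $C_0$ the last term is at most $\Delta\log t/(8k)$, and Theorem 2 follows. ∎

## 3. Proof of Theorem 1

*Plan of Proof.* We take $q$ and $n$ to be values of polynomials $Q$ and $A$ at powers of $p$. By Theorem 2, a short expansion of $n$ gives a short representative of $A$ modulo $Q$; this is (D). For $p\ge4$, the absence of the digit $2$ lets us encode a satisfiability problem in such representatives; see (E)–(H). For $p=2,3$ the digits impose no restriction. There we encode graph colouring in a code, and the code in $Q$; see (I)–(L).

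Let $\mathcal R_r=\mathbb Z[1/p][X_1^{\pm1},\dots,X_r^{\pm1}]$. A *power product* is an element $p^{u_0}X_1^{u_1}\cdots X_r^{u_r}$ with integer exponents. For $F\in\mathcal R_r$, let $\operatorname{wt}(F)$ be the least number of distinct power products of which $F$ is a signed sum, and $\infty$ if there is no such sum.

**(D)** *Short expansions come from polynomial identities.*

*More precisely, let $k,E\ge2$. Let $A,Q\in\mathbb Z[X_1,\dots,X_r]$ be non-zero, with non-negative coefficients, partial degrees at most $E$ and norms at most $2^E$. Assume that $Q$ involves $X_r$ and has constant term coprime to $p$. With a sufficiently large integer $C_r$ depending only on $r$, put*
$$M=C_rk^3E^2,\qquad\mathbf x=(p^M,p^{M^2},\dots,p^{M^r}),\qquad q=Q(\mathbf x),\qquad n=A(\mathbf x).$$
*If $w_{p,q}(n)\le k$, then $\operatorname{wt}(A-Qg)\le w_{p,q}(n)$ for some $g\in\mathcal R_r$.*

Note that $q\ge2$ is coprime to $p$. For fixed $p$ and $r$, the lengths of $q$ and $n$ are polynomial in $k$ and $E$.

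*Proof of (D).* Take a minimal expansion (1). By minimality, no non-empty proper subsum of $n-\sum d_{ij}p^iq^j$ vanishes, where only non-zero terms are counted. We apply Theorem 2 with $t=p^{M^r}$ to the polynomials $X$ and $Q(p^M,\dots,p^{M^{r-1}},X)$. Here $d\le E$ and $L\le3EM^{r-1}\log p$, so the condition on $t$ holds.

Regard $n$ as one coefficient, and write each $p^i$ as a power of $t$ times a coefficient smaller than $t$. Then $C\le n+kt\le t^{E+2}$. Hence every exponent $j$ that occurs satisfies
$$j\le J_0:=24(k+1)^2+8(k+1)(E+2).\tag{2}$$

Put $E'=J_0E+k$, and let $i$ run over $0$ and the occurring exponents of $p$. There is an integer $s\in[0,M^r)$ such that the lowest $r$ base-$M$ digits of every $i+s$ are less than $M-E'$. Indeed, at most $(k+1)rE'M^{r-1}<M^r$ values of $s$ fail. Write $i+s=u_0+u_1M+\dots+u_rM^r$ with these digits $u_0,\dots,u_{r-1}$, and put $Y_i=p^{u_0}X_1^{u_1}\cdots X_r^{u_r}$. The polynomial
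$$Y_0A-\sum d_{ij}Y_iQ^j$$
vanishes at $\mathbf x$. Its degrees in $X_1,\dots,X_{r-1}$ are less than $M$, so its monomials specialize to distinct powers of $p^M$. Its coefficients have absolute value less than $p^M$. It is therefore zero, and $A\equiv\sum_id_{i0}Y_i/Y_0\pmod Q$. ∎

### The bases $p\ge4$

We reduce from positive one-in-three satisfiability, which is NP-complete [13]. An instance consists of triples $T_1,\dots,T_h\subset\{1,\dots,s\}$. A solution is a vector $z\in\{0,1\}^s$ with $\sum_{v\in T_u}z_v=1$ for all $u$.

Put $\sigma_v=v+2sv^2$ and $S=\sigma_s+1$. The sum $\sigma_v+\sigma_{v'}$ determines $v+v'$ and $v^2+v'^2$, so the non-zero differences of the $\sigma_v$ are distinct. Define
$$f=1+\sum_{u=1}^h\sum_{v\in T_u}X^{2Su-\sigma_v},\qquad V=\sum_{u=1}^hX^{2Su}.$$
Let $\Omega$ consist of the $\sigma_v$ and of the numbers $2Su+\sigma_{v'}-\sigma_v$ with $v\in T_u$ and $v'\ne v$. These numbers are distinct, and none is a multiple of $2S$. Put $\lambda=|\Omega|$, which is polynomially related to the size of the instance.

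**(E)** *If $z$ is a solution and $g=\sum z_vX^{\sigma_v}$, then $fg-V$ is a sum of distinct $X^a$ with $a\in\Omega$. Conversely, if some $g\in\mathbb Q[X^{\pm1}]$ has this property, the instance is solvable.*

*Proof of (E).* The first assertion follows by multiplying out. For the second, comparing lowest and highest terms shows that $g$ is a polynomial of degree at most $\sigma_s$. Since $f\equiv1\pmod{X^S}$, we get $g=\sum z_vX^{\sigma_v}$ with $z_v\in\{0,1\}$. The coefficient of $X^{2Su}$ gives $\sum_{v\in T_u}z_v=1$. ∎

Let $\mathcal D$ be the set of finite sums $\sum_{u\in\mathbb Z}d_up^u$ with $d_u\in\{-1,0,1\}$.

**(F)** *If $\kappa,2\kappa\in\mathcal D$, then $\kappa=0$. If $\kappa,1-\kappa,1-2\kappa\in\mathcal D$, then $\kappa\in\{0,1\}$.*

*Proof of (F).* As $p\ge4$, a finite relation $\sum x_up^u=0$ with integers $|x_u|\le3$ is trivial. So a vanishing sum of three elements of $\mathcal D$ vanishes digit by digit. This gives the first claim.

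For the second, $\kappa+(1-\kappa)=1$ shows that the digit $d_0$ of $\kappa$ is not $-1$. Combined with $1-2\kappa=(1-\kappa)-\kappa$, it shows that $1-2\kappa$ has digit $-2d_u$ at each $u\ne0$. Hence these $d_u$ vanish. ∎

Next we build a polynomial with $3K$ terms whose non-zero multiples all have weight much larger than $K$. Let $K\ge36$, and put $e_u=(u,u^2,\dots,u^6)$ for $0\le u<3K$. By Vandermonde's determinant, any seven of these points are affinely independent. Split the indices into sets $I_1,I_2,I_3$ of size $K$, with $0\in I_1$. In six variables $Z$, put $F_j=\sum_{u\in I_j}Z^{e_u}$ and
$$m=F_1+F_2+2F_3,\qquad\alpha=F_2+F_3.$$
Both $\alpha$ and $\alpha-m=-F_1-F_3$ have $2K$ terms, with coefficients $\pm1$.

**(G)** *Let $\epsilon\in\{0,1\}$ and $\gamma\in\mathbb Z[1/p][Z^{\pm1}]$. If $\operatorname{wt}(\epsilon\alpha-m\gamma)\le K^{3/2}/2$, then the constant term of $\gamma$ lies in $\{0,\epsilon\}$.*

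*Proof of (G).* Assume $\gamma\ne0$. Let $\Sigma$ consist of the $e_u$ and the exponent vectors of $\epsilon\alpha-m\gamma$. It contains the support of $m\gamma$, and $|\Sigma|\le K^{3/2}$. Discard a triple $(i,j,l)\in I_1\times I_2\times I_3$ in either of the following cases.

1. Two points of $\Sigma$ differ by $xe_i+ye_j+ze_l$ with $x+y+z=0$ and $xyz\ne0$.
2. The set $\Sigma$ contains a point $e_u+e_i-e_l$ with $u\ne l$.

By affine independence, an unordered pair of points discards at most one triple by rule 1, and a point discards at most $2K$ triples by rule 2. Since $K^3/2+2K^{5/2}<K^3$, some triple $(i,j,l)$ remains.

We first show that an initial form of $\gamma$ is a monomial. The polynomial $((u-i)(u-j)(u-l))^2$ in $u$ provides a linear form $\xi$ on $\mathbb R^6$ whose minimum on the $e_u$ is attained exactly at $e_i,e_j,e_l$. (This is the classical neighbourliness of cyclic polytopes.) Let $\mathcal H$ be the plane spanned by $e_j-e_i$ and $e_l-e_i$. Perturb $\xi$ slightly and generically among the forms vanishing on $\mathcal H$. Then the sum $\gamma_0$ of the $\xi$-minimal terms of $\gamma$ is supported in a translate of $\mathcal H$. The $\xi$-minimal part of $m\gamma$ is
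$$F=(Z^{e_i}+Z^{e_j}+2Z^{e_l})\gamma_0.$$

The Newton polygon of $F$ contains a translate of the triangle $e_ie_je_l$. By rule 1, all differences in its support are parallel to sides of this triangle. Four points that are not all collinear determine at least four directions. Hence $F$ is a monomial times
$$c_0+c_1Z^{\varrho(e_j-e_i)}+c_2Z^{\varrho(e_l-e_i)},\qquad \varrho c_0c_1c_2\ne0.$$
In exponential coordinates, $c_0+c_1e^{\varrho y_1}+c_2e^{\varrho y_2}$ thus vanishes on the complex curve $1+e^{y_1}+2e^{y_2}=0$. Differentiating along the curve gives $2c_1e^{(\varrho-1)y_1}=c_2e^{(\varrho-1)y_2}$. As $y_1-y_2$ is not locally constant there, $\varrho=1$. Comparing Newton polygons gives $\gamma_0=\kappa Z^v$ with $\kappa\ne0$.

So $m\gamma$ has coefficients $\kappa,\kappa,2\kappa$ at $v+e_i$, $v+e_j$, $v+e_l$. Outside the support of $\epsilon\alpha$, its coefficients lie in $\mathcal D$. By (F) this excludes $\epsilon=0$.

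Suppose $v\ne0$. By rule 2, the point $v+e_l$ is not among the $e_u$. By affine independence, at least one of $v+e_i$ and $v+e_j$ is not among them either. Then $\kappa,2\kappa\in\mathcal D$, which is impossible. Thus $v=0$, the constant term of $\gamma$ is $\kappa$, and $-\kappa,1-\kappa,1-2\kappa\in\mathcal D$. Now apply (F). ∎

**(H)** *Theorem 1 holds for $p\ge4$.*

*Proof of (H).* Take $K=36\lambda^4$ and $k=K^{3/2}/2=3K\lambda^2$. Apply (D), in the seven variables $(Z,X)$, to
$$Q=mf,\qquad A=\alpha\sum_{a\in\Omega}X^a+mV.$$
The constant term of $Q$ is $1$, and we can take $E=\lambda^{O(1)}$. For every $g$ we have
$$A-Qg=\alpha\sum_{a\in\Omega}X^a-m(fg-V).\tag{3}$$

If the instance is solvable, take $g$ from (E). Then (3) has $2K\lambda$ terms, with coefficients $\pm1$. Specializing $A=(A-Qg)+Qg$ gives $w_{p,q}(n)\le2K\lambda+s\le3K\lambda$.

Conversely, suppose $w_{p,q}(n)\le k$. By (D), the element (3) has weight at most $k$ for some $g$. Apply (G) to the coefficient of each power of $X$. It follows that the constant term of $g$ with respect to $Z$ has the property in (E). So the instance is solvable.

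Approximation within the factor $\lambda$ therefore decides solvability. The construction takes polynomial time, and $N\le\lambda^{O(1)}\log p$ with an absolute exponent. ∎

### The bases $p=2$ and $p=3$

We use Zuckerman's theorem [14]: for every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of a graph on $\nu$ vertices within a factor $\nu^{1-\varepsilon}$.

Fix a graph on $\{1,\dots,\nu\}$, with $\nu$ large and chromatic number $\chi$. Put $\epsilon_{ij}=1$ if $i$ and $j$ are adjacent, and $\epsilon_{ij}=0$ otherwise. Choose a prime $\ell$ between $\nu^{11}$ and $2\nu^{11}$, and set
$$\mathbb F=\mathbb F_\ell,\qquad U=(\ell-1)^2,\qquad d=2\nu^2,\qquad J=\nu^7.$$
Write the elements of $\mathcal G=(\mathbb F^*)^6$ as $(x,w,y,z)$ with $x,y\in(\mathbb F^*)^2$. For $\varphi:\mathcal G\to\mathbb F$ and $1\le a,b\le\ell-1$, regard
$$\mu_{ab}(x,y)=\sum_{w,z}\varphi(x,w,y,z)w^az^b$$
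as a polynomial with partial degrees less than $\ell-1$. The coefficients of these polynomials are exactly the Fourier coefficients of $\varphi$.

Let $v_{ij}$ be the monomial valuation on $\mathbb K=\overline{\mathbb F}(x,y)$ giving $x_1,x_2,y_1,y_2$ the values $-2i,1,-2j,1$. Call $\varphi$ *admissible* if, for all vertices $i,j$:

- (a) $\deg_x\mu_{ab}\le da$ whenever $a\le2J$, and $\deg_y\mu_{ab}\le db$ whenever $b\le2J$;
- (b) $v_{ij}(\mu_{ab})\ge-ai^2-bj^2+\epsilon_{ij}\min(a,b)$ whenever $a,b\le2J$;
- (c) the coefficient of $(x_1^ix_2^{i^2}y_1^iy_2^{i^2})^J$ in $\mu_{JJ}$ is $1$.

Let $\delta$ be the least size of the support of an admissible function.

**(I)** *A proper colouring with $h$ colours gives an admissible function with support of size at most $hU^2$. In particular $\delta\le\chi U^2$.*

*Proof of (I).* For a colour class $C$ put $R_C(x)=\sum_{u\in C}x_1^ux_2^{u^2}$. Let $\varphi$ be the sum over $C$ of the indicator functions of the sets $\{w=R_C(x),\,z=R_C(y)\}\subset\mathcal G$. As functions, $\mu_{ab}=\sum_CR_C(x)^aR_C(y)^b$. This gives (a), because $2dJ<\ell-1$. Conditions (b) and (c) follow from $v_{ij}(x_1^ux_2^{u^2})=(u-i)^2-i^2$ and its analogue in $y$. ∎

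**(J)** *We have $\chi\le(4\delta/U^2)^2$.*

*Proof of (J).* Take an admissible $\varphi$ with support of size $\delta$, and put $K=\lfloor4\delta/U^2\rfloor\le4\nu$. We construct a proper colouring with at most $K^2$ colours.

*Recurrences.* Call $(y,z)$ visible if the function $x\mapsto\sum_w\varphi(x,w,y,z)w^a$ is non-zero for some $1\le a\le2J$. By (a) and Fourier inversion in $z$, this function is a polynomial of degree at most $2dJ$. By the Schwartz–Zippel lemma it is then non-zero at $U/2$ points or more. So at most $2\delta/U$ pairs are visible. Hence, for at least half of all $y$, at most $K$ pairs $(y,z)$ are visible.

Consider the rows $(\mu_{a,b},\dots,\mu_{a,b+K})$ with $a\le2J$ and $b\le2J-K$, and split each according to the monomials in $x$. The resulting matrix over $\mathbb F[y]$ has rank at most $K$ at each of the above $y$, since its rows are then combinations of the vectors $(1,z,\dots,z^K)$ with $(y,z)$ visible. Its minors of order $K+1$ have degree at most $2dJ(K+1)<(\ell-1)/2$, so they vanish identically.

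In this range the $\mu_{ab}$ therefore satisfy a common recurrence in $b$, with monic characteristic polynomial $\Lambda_2\in\mathbb F(y)[Z]$ of degree at most $K$. Symmetrically we obtain $\Lambda_1\in\mathbb F(x)[W]$. Consequently there is a $\mathbb K$-linear form $\mathcal L$ on $\mathbb K[W,Z]/(\Lambda_1,\Lambda_2)$ with
$$\mathcal L(W^{a-1}Z^{b-1})=\mu_{ab}\qquad(1\le a,b\le2J-K).$$
Let $\mathcal B$ be the quotient of this algebra by the largest ideal contained in $\ker\mathcal L$. A *point* is the image $(R,S)$ of $(W,Z)$ under a $\mathbb K$-algebra homomorphism $\mathcal B\to\overline{\mathbb K}$. The eigenvalues of multiplication by $\vartheta\in\mathcal B$ are the values $\vartheta(R,S)$ at the points.

*Inequalities for all points.* Choose a basis $(u_s)$ of $\mathcal B$ consisting of at most $K^2$ monomials with partial degrees less than $K$. Put $\mathsf G_\vartheta=(\mathcal L(\vartheta u_su_{s'}))$. By the definition of $\mathcal B$, the matrix $\mathsf G_1$ is invertible, and multiplication by $\vartheta$ has matrix $\mathsf G_1^{-1}\mathsf G_\vartheta$.

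The minors of $\mathsf G_1$ have degree at most $4dK^3=O(\nu^5)$. A non-zero polynomial $F$ satisfies $|v_{ij}(F)|\le2\nu\deg F$. Hence the entries of $\mathsf G_1^{-1}$ have valuation at least $-O(\nu^6)$.

The valuation of an eigenvalue is at least the least valuation of a matrix entry. Apply this and (b) to $\vartheta=W^J$, $Z^J$ and $(WZ)^J$, and divide by $J=\nu^7$. For large $\nu$, every point and every extension $v$ of $v_{ij}$ to $\overline{\mathbb K}$ then satisfy
$$v(R)\ge-i^2-\tfrac1{12},\quad v(S)\ge-j^2-\tfrac1{12},\quad v(RS)\ge-i^2-j^2+\epsilon_{ij}-\tfrac1{12}.\tag{4}$$

*A point for each vertex.* Fix an extension $v$ of $v_{ii}$, and put $\beta=-2i^2+\frac14$. Suppose that $v(RS)\ge\beta$ at all points. The characteristic polynomial of $WZ$ then gives a recurrence $\mu_{aa}=\sum_{s=1}^{K^2}r_s\mu_{a-s,a-s}$ for $K^2<a\le J$, with $v(r_s)\ge s\beta$.

By (b), the inequality $v(\mu_{aa})\ge a\beta-K^2/4$ holds for $a\le K^2$. By induction it holds for $a=J$. Thus $v(\mu_{JJ})>-2Ji^2$, contrary to (c).

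So some point has $v(RS)<\beta$. By (4) it satisfies
$$v(R)<-i^2+\tfrac13,\qquad v(S)<-i^2+\tfrac13.\tag{5}$$
Choose one such point. Colour $i$ by the pair $(\Phi,\Psi)$ of minimal polynomials of $R$ over $\overline{\mathbb F}(x)$ and of $S$ over $\overline{\mathbb F}(y)$. Since $\Phi\mid\Lambda_1$ and $\Psi\mid\Lambda_2$, at most $K^2$ colours occur.

*The colouring is proper.* Let $i$ and $j$ both have colour $(\Phi,\Psi)$, and let $v$ extend $v_{ij}$. This valuation agrees with $v_{ii}$ on $\overline{\mathbb F}(x)$ and with $v_{jj}$ on $\overline{\mathbb F}(y)$. The valuations of the roots of a polynomial are determined by its Newton polygon. So (5) gives roots $R'$ of $\Phi$ and $S'$ of $\Psi$ with $v(R'S')<-i^2-j^2+\frac23$.

A tensor product of two fields over $\overline{\mathbb F}$ is a domain. The algebra $\mathbb K[W,Z]/(\Phi,\Psi)$ is a localization of such a product and is finite over $\mathbb K$, so it is a field. Thus $(R',S')$ is conjugate over $\mathbb K$ to the point chosen for $i$, and is itself a point. Now (4) forces $\epsilon_{ij}=0$. ∎

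Conditions (a)–(c) prescribe certain Fourier coefficients. The admissible functions therefore form a coset of an ideal in the semisimple algebra
$$\mathbb F[\mathcal G]\cong\mathbb F[X_1,\dots,X_6]/(X_1^{h}-1,\dots,X_6^{h}-1),\qquad h=\ell-1.$$
Fourier inversion gives an idempotent generator of the ideal in polynomial time. Applying (I) to the colouring with $\nu$ colours gives an element of the coset.

Lift these two elements to integer polynomials $f$ and $f_0$ respectively, with partial degrees less than $h$ and coefficients in $[0,\ell)$. If necessary, add $\ell$ to $f$ to make its constant term coprime to $p$. Put
$$H=h\ell^{22},\qquad B=\frac{p^H-1}{\ell},\qquad\Theta=B\prod_{i=1}^6\frac{X_i^{Hh}-1}{X_i^h-1},\qquad\tau=\log_2(2\ell H).$$
Define $q$ and $n$ by (D), with $Q=\Theta f$, $A=\Theta f_0$, $E=2H\ell$ and $k=3\nu U^2H^7$.

**(K)** *We have $\delta H^7/\tau\le w_{p,q}(n)\le3\delta H^7$.*

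*Proof of (K).* For $p\in\{2,3\}$, adding one term $\pm p^iq^j$ to an expansion raises its weight by at most one: we carry by $1+1=2$ or by $1+1=3-1$. So repeated terms may be allowed in the upper bound.

Lift an admissible function of minimal support to a polynomial $\varphi$ as above, and lift the corresponding multiplier of $f$ to $g$. Then
$$f_0-fg=\varphi+\ell g_0+\sum_{i=1}^6(X_i^h-1)g_i,\tag{6}$$
where $\|g\|\le\ell^7$, and the integer polynomials $g_0,\dots,g_6$ have partial degrees less than $2h$ and norms at most $4\ell^{14}$.

Multiply (6) by $\Theta$. The product $\Theta\varphi$ has $\delta H^6$ non-zero coefficients, each less than $p^H$, so it is a sum of at most $2\delta H^7$ power products. Also $\ell\Theta$ is a signed sum of $2H^6$ power products, and each $(X_i^h-1)\Theta$ is a signed sum of at most $4H^6$. Hence
$$w_{p,q}(n)\le2\delta H^7+104\ell^{14}H^6+\ell^7\le3\delta H^7\le k.$$

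By (D), it remains to bound $\operatorname{wt}(\Theta(f_0-fg))$ from below for arbitrary $g\in\mathcal R_6$. Reduce modulo $p^H-1$ and all $X_i^{Hh}-1$. The coefficient of $X^v$ becomes $B$ times the sum of the coefficients of $f_0-fg$ at exponents congruent to $v$ modulo $h$. The image of $f_0-fg$ in $\mathbb F[\mathcal G]$ is admissible. So at least $\delta H^6$ coefficients are non-zero multiples of $B$ modulo $\ell B$.

Each power product contributes to just one coefficient. Suppose that one of these coefficients is a sum of $s\le H$ terms $\pm p^u$. After multiplying by a power of $p$ and reducing exponents modulo $H$, we may assume that all $u$ lie in $[0,H-H/s]$. The resulting integer is a non-zero multiple of $B$. Therefore $p^H/(2\ell)\le B\le Hp^{H-H/s}$, which gives $s\ge H/\tau$. Summing over the coefficients proves the lower bound. ∎

**(L)** *Theorem 1 holds for $p=2$ and $p=3$.*

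*Proof of (L).* By (I), (J) and (K),
$$\frac{\sqrt\chi}{4\tau}\le\frac{w_{p,q}(n)}{U^2H^7}\le3\chi.$$
Let $w'$ approximate $w_{p,q}(n)$ within the factor $\nu^{1/4}$, and put $\chi'=w'/(3\nu^{1/4}U^2H^7)$. Since $\tau=O(\log\nu)$, for large $\nu$ we get
$$\chi'\le\chi\le\sqrt\nu\sqrt\chi\le12\tau\nu^{3/4}\chi'\le\nu^{4/5}\chi'.$$
Finding such a $\chi'$ is NP-hard by Zuckerman's theorem. The construction takes polynomial time and $N=\nu^{O(1)}$. This completes the proof of Theorem 1. ∎

## 4. The Case of Two Variable Bases

The constant $c$ obtained above is very small. If $p$ also varies, the quadratic dependence in Theorem 2 gives a much larger exponent.

**Theorem 3.** *Let $\varepsilon>0$. Given coprime $p,q\ge2$ and $n\ge1$, it is NP-hard to approximate $w_{p,q}(n)$ within a factor $N^{1/2-\varepsilon}$.*

*Proof.* In the notation of (E), put $Q=2f$ and $A=\sum_{a\in\Omega}X^a+2V$. Let $E=\lambda^{O(1)}$ bound their degrees and the binary logarithms of their norms. For a parameter $k\ge2$ and a large absolute constant $C'$, take
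$$p=3^{C'k^2E^2},\qquad q=Q(p),\qquad n=A(p).$$
Then $q\equiv2\pmod3$, so the bases are coprime.

For a solvable instance, the $g$ of (E) gives $A-Qg=\sum_{a\in\Omega}\pm X^a$. Hence $w_{p,q}(n)\le2\lambda$.

Conversely, consider a minimal expansion of weight at most $k$. Theorem 2 with $P=X$ and $t=p$ gives (2). The polynomial $A-\sum d_{ij}X^iQ^j$ thus has norm at most $(k+1)2^{J_0E}<p$. It vanishes at $p$, so it is zero. Therefore, for some $g\in\mathbb Z[X]$,
$$2(fg-V)=\sum_{a\in\Omega}X^a-\sum_id_{i0}X^i.$$
By parity, $g$ has the property in (E), and the instance is solvable.

Finally $N=O(k^2E^3)$. If $k$ is a sufficiently large fixed power of $\lambda$, then $k/(2\lambda)\ge N^{1/2-\varepsilon}$. ∎

## 5. Application to Unsigned Double-Base Expansions

The system of [7] uses only the digits $0$ and $1$. Let $w^+_{2,q}(n)$ be the minimal weight with these digits.

**Corollary 4.** *There is $c>0$ such that, given $n\ge1$ and odd $q\ge3$, it is NP-hard to approximate $w^+_{2,q}(n)$ within a factor $N^c$.*

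*Proof.* Use the construction of (K) with $p=2$. Let $\Theta^+$ be the sum, with all signs positive, of the at most $26H^6$ power products used there for $\ell\Theta$ and the $(X_i^h-1)\Theta$. Put
$$\Pi=4\ell^{14}\,\Theta^+\sum_{v\in\{0,\dots,2h-1\}^6}X^v,\qquad n'=n+\Pi(\mathbf x).$$
Then $\Pi$ is computable from the graph and is a sum of at most $\ell^{21}H^6\le H^7/(2\tau)$ power products.

Adding $\Pi$ cancels every negative term in the representation obtained from (6). After merging equal terms we get $w^+_{2,q}(n')\le3\delta H^7$. On the other hand,
$$w^+_{2,q}(n')\ge w_{2,q}(n)-\frac{H^7}{2\tau}\ge\frac{\delta H^7}{2\tau}.$$
We conclude as in (L). ∎

In all our reductions the base $q$ carries information about the instance, and Theorem 2 needs bases that grow with the number of terms. The methods therefore leave the following problem open.

**Question.** Is there a fixed coprime pair $(p,q)$, for example $(2,3)$, for which computing $w_{p,q}(n)$ is NP-hard?
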